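\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\search}{\mathrm{Search}}
\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}{\hfill$\Box$\endtrivlist}

\begin{document}
\title{Three-Dimensional Range Reporting with Short Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Karpinski and Nekrich that $n$ points
on a $U\times U\times U$ grid can be stored in $O(n\log^{1+\eps}n)$ space, so
that the $k$ points in a query box are reported in
$O(\log\log U+(\log\log n)^3+k)$ time. Their proof, like the later and faster
solution of Chan, Larsen, and P\u{a}tra\c{s}cu (SoCG'11), rests on a dominance
reporting structure made of shallow cuttings and planar point location.
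Our proof uses no earlier result on multi-dimensional searching. We observe
that it is enough to be able to find $\Theta((\log\log n)^3)$ points in a box,
and that for so few points the answers to all dominance queries can be written
down explicitly. The construction is deterministic and takes
$O(n\log^{3+\eps}n)$ time.
\end{abstract}

\section{Introduction}
In three-dimensional orthogonal range reporting we preprocess a set $P$ of $n$
points with coordinates in $\{1,\ldots,U\}$. A query is an axis-parallel box
$Q$, and the answer is the list of the $k$ points of $P\cap Q$. This paper gives
an elementary proof that $O(n\log^{1+\eps}n)$ space suffices for query time
$O(\log\log U+(\log\log n)^3+k)$.

Alstrup, Brodal, and Rauhe~\cite{ABR00} attained this space bound with
logarithmic query time. Nekrich~\cite{N07} and Afshani~\cite{A08} obtained
sublogarithmic query time with more space. The bounds stated above are the
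main theorem of Karpinski and Nekrich~\cite{KN08}, whose data structure is
built in $O(n\log^4 n\log\log n)$ time. Later Chan, Larsen, and
P\u{a}tra\c{s}cu~\cite{CLP11} removed the term $(\log\log n)^3$; see
Table~\ref{table:3dim}. We prove the theorem of~\cite{KN08} in full, with a
smaller construction time. We do not reach the query time of~\cite{CLP11}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
Source & Query Time & Space\\ \hline
\cite{ABR00} & $O(\log n+k)$ & $O(n\log^{1+\eps}n)$\\
\cite{N07} & $O(\log\log U+(\log\log n)^2+k)$ & $O(n\log^{4}n)$\\
\cite{A08} & $O(\log\log U+(\log\log n)^2+k)$ & $O(n\log^{3}n)$\\
\cite{KN08}, this paper & $O(\log\log U+(\log\log n)^3+k)$ & $O(n\log^{1+\eps}n)$\\
\cite{CLP11} & $O(\log\log U+k)$ & $O(n\log^{1+\eps}n)$\\ \hline
\end{tabular}
\caption{\label{table:3dim}Range reporting in three dimensions on the word RAM.}
\end{table}

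Both \cite{KN08} and \cite{CLP11} are reductions to three-dimensional dominance
reporting with constant time per point, and much of their difficulty lies in
that problem. In~\cite{KN08} it is solved by the shallow-cutting-type structure
of~\cite{N07}, applied at a sequence of scales, together with the structure
of~\cite{ChE87} for large answers. In~\cite{CLP11} it is solved by Afshani's
linear space structure~\cite{A08}, which is also based on shallow cuttings,
combined with Chan's orthogonal point location~\cite{C13}. Both papers then add
sides to the query in successive stages, and both need a further reporting
structure for the cells of a grid.

We avoid all of this by asking for only $B=\Theta((\log\log n)^3)$ points at a
time. If a box yields $B$ points, we cut it at their median and ask again in
both parts. Thus $O(1+k/B)$ such \emph{capped} queries report everything
(Lemma~\ref{lemma:split}). Since $B$ is so small, a factor $B^2$ in space
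disappears in $\log^{\eps}n$. We can therefore store, as plain lists, the
answers to all capped dominance queries: a short counting argument shows that
$2Bm$ lists suffice for $m$ points (Lemma~\ref{lemma:domin}). The structure for
the grid cells likewise becomes a table of lists, and a single grid recursion
finishes the job (Lemma~\ref{lemma:grid}). The only results that we use without
proof concern one-dimensional predecessor search and median selection.

Several ingredients are borrowed. The recursive grid with local ranks is due
to~\cite{ABR00} and is the basis of~\cite{KN08}. Our one-stage version is
closest to that of Nekrich~\cite{N21}, who also uses capped queries and keeps
the points with smallest $z$-coordinates in each cell. There the cap is
$\log n$, larger answers are passed to a second data structure, and dominance
queries use shallow cuttings. Cutting a range at \emph{one} returned point is
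the classical way to report with range minima (see~\cite{GBT84,CLP11}), and
Lemma~\ref{lemma:split} is a batched form of it. Precomputed lists for canonical
ranges are common in top-$k$ searching, e.g.~\cite{NN13}. Decoding a point by
links that skip levels follows~\cite{Ch88,CLP11}. The active points in
Lemma~\ref{lemma:domin} are known as a skyband~\cite{PTFS05}, and we make a van
Emde Boas tree persistent by the fat node method~\cite{DSST89}
(cf.~\cite{DR91,C13}). Our contribution is the observation that a very small cap
suffices, and that explicit lists can then replace the geometric machinery.

We work on the word RAM with multiplication and measure space in words, unless
bits are specified. Logarithms are binary, $0<\eps<1$ is a constant, intervals
consist of integers, and $[b]=\{1,\ldots,b\}$. Section~\ref{sec:prelim} contains
the tools and the reduction to capped queries. Section~\ref{sec:3d} contains the
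data structure.

\section{Preliminaries}
\label{sec:prelim}
Until Theorem~\ref{theor:main} we assume that $n\ge 16$ is a power of two, that
all points lie in $[n]^3$, that no two points agree in any coordinate, and that
a word has $\Theta(\log n)$ bits. For a point set $S$, we write $S_x,S_y,S_z$
for its three sets of coordinates. For a set of integers $A$, $\rank(e,A)$ is
the number of $a\in A$ with $a\le e$. As in~\cite{KN08}, a product of three
half-lines is a $(1,1,1)$-sided (or dominance) query, and a product of two
segments and a half-line is a $(2,2,1)$-sided query.

We use three standard facts.
\begin{enumerate}
\item[(F1)] A van Emde Boas tree~\cite{E77} maintains a subset of $[m]$ under
insertions, deletions, predecessor and successor queries, in $O(\log\log m)$
worst-case time per operation. It occupies $O(m)$ cells of $O(\log m)$ bits and
is initialized in $O(m)$ time.
\item[(F2)] A set $A\subseteq[V]$ of size $N$ can be stored in $O(N)$ words of
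$O(\log V)$ bits, so that $\rank(e,A)$ is found in $O(\log\log V)$ time. The
construction is deterministic and takes $O(N\log N)$ time. This is the $y$-fast
trie~\cite{W83} with the dictionary of~\cite{HMP01}; the latter assumes a fixed
number of constants that depend only on the word length.
\item[(F3)] The median of $N$ numbers can be found in $O(N)$
time~\cite{BFPRT73}.
\end{enumerate}

\begin{lemma}\label{lemma:rank}
Let $A$ be a set of $N$ non-negative integers bounded by $n^{O(1)}$, and suppose
that its $i$-th smallest element can be obtained in constant time for any $i$.
Then an index of $O(N)$ bits, built in $O(N)$ time, lets us compute
$\rank(e,A)$ in $O(\log\log n)$ time.
\end{lemma}
\begin{proof}
Apply (F2) to the $\lfloor N/\log n\rfloor$ elements whose ranks are multiples
of $\log n$, if there are any. This confines the answer to $\log n$ consecutive
values, and binary search finds it.
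\end{proof}

Let $g\le n$ be a power of two. The \emph{dyadic} intervals of $[g]$ are the
leaf sets of the nodes of the complete binary tree on $[g]$. A \emph{canonical}
interval is a prefix or a suffix of a dyadic interval. It is specified by a tree
level, a direction, and one endpoint, so there are $O(g\log 2g)$ of them. Every
interval $[a,b]\subseteq[g]$ is a disjoint union of at most two canonical
intervals: if $a<b$, cut it between the two children of the lowest common
ancestor of $a$ and $b$. Binary search on the levels finds this ancestor in
$O(\log\log n)$ time.

We fix
$$B=2\lceil\log\log n\rceil^3 .$$
A \emph{capped} query $Q$ on a set $S$ must return $\min(B,|S\cap Q|)$ distinct
points of $S\cap Q$; it does not matter which ones.

\begin{lemma}\label{lemma:split}
If capped queries on $P$ take $O(B)$ time for arbitrary boxes, then all $k$
points of $P$ in a box $Q$ can be reported in $O(B+k)$ time.
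\end{lemma}
\begin{proof}
Ask the capped query $Q$. If it returns fewer than $B$ points, output them.
Otherwise use (F3) to cut $Q$ by a plane orthogonal to the $x$-axis into two
boxes, each containing $B/2$ of the returned points. Output nothing, and treat
both boxes recursively. Each has fewer points than $Q$, so the recursion ends.

The boxes at the leaves of the recursion partition $Q$, so every point is output
once. If any cut is made, every leaf box contains at least $B/2$ points. Hence
there are at most $\max(1,2k/B)$ leaves and $O(1+k/B)$ calls, each of cost
$O(B)$.
\end{proof}

\section{Three-Dimensional Data Structure}
\label{sec:3d}
We first answer capped $(1,1,1)$-sided queries by explicit lists. A recursive
grid extends this to capped $(2,2,1)$-sided queries. Finally, a binary tree on
the $z$-axis supplies the sixth side, and Lemma~\ref{lemma:split} removes the
cap.

To save space, a structure for a set $S$ refers to a point by its \emph{name} in
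$S$, which is the rank of its $x$-coordinate in $S_x$. We say that we have
\emph{access} to $S$ if we can convert a name into the coordinates of the point
in constant time, and compute ranks in $S_x$, $S_y$, and $S_z$ in
$O(\log\log n)$ time. Access will be provided in the proof of
Lemma~\ref{lemma:grid}.

\begin{lemma}\label{lemma:domin}
For a set $S$ of $m\le n$ points we can build, in $O(Bm\log n)$ time, a
structure of $O(B^2m\log(Bm))$ bits which, given access to $S$, answers a capped
$(1,1,1)$-sided query in $O((\log\log n)^2)$ time plus constant time per
returned point.
\end{lemma}
\begin{proof}
We keep one copy of the structure for each orientation, so consider a query
$x\le a$, $y\le b$, $z\le c$. After two rank computations we may assume that
$x$- and $z$-coordinates, including $a$ and $c$, are ranks in $S_x$ and $S_z$.
We regard $z$ as time: one point arrives at each time $t\in[m]$. The words left
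and right refer to $x$, and below and above refer to $y$.

Let $L(a,t)$ be the list, sorted by $y$, of the $B$ lowest points with $x\le a$
and $z\le t$ (all of them, if there are fewer). The query is answered by
scanning $L(a,c)$ until the list ends or a point has $y>b$. It remains to store
these lists and to locate $L(a,c)$.

Call $L(p_x,t)$ the \emph{list of the point $p$} at time $t$, and call $p$
\emph{active} if it belongs to its own list. Equivalently, $p$ has arrived, and
fewer than $B$ of the points that have arrived are both to the left of and below
$p$. If $p$ is not active, then $L(p_x,t)=L(p_x-1,t)$. Therefore $L(a,t)$ is the
list of the rightmost active point with $x\le a$, and it is empty if there is no
such point.

During preprocessing we let the points arrive one by one. We keep the
$x$-coordinates of the active points in a van Emde Boas tree, and an array holds
for each active point a pointer to its current list. Whenever we compute a list,
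we append it to a pool, where it is never modified.

Suppose that $q$ arrives at time $t$. The list for a position $a$ changes only
if $q$ enters it; then we insert $q$ and keep the $B$ lowest points. This
happens exactly when $a\ge q_x$ and fewer than $B$ earlier points with $x\le a$
are below $q$. Hence the positions concerned form an interval that starts at
$q_x$ or is empty. We find $L(q_x,t-1)$ by a predecessor query. If $q$ does not
enter it, nothing changes. Otherwise we write the list of $q$ and activate $q$.
Then we visit the active points $p$ to the right of $q$ in order, for as long as
$q$ enters their lists. For each such $p$ we write its new list and redirect its
pointer, and we deactivate $p$ if it has dropped out of that list.

{\bf Space Usage.}
Apart from at most $m$ first lists, one list is written for every pair $(p,q)$
in which the arriving point $q$ enters the list of an active point $p$ to its
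right. There are two kinds of pairs.
\begin{itemize}
\item \emph{$q$ is below $p$.} After $B$ such arrivals $p$ is inactive for good.
So there are at most $B$ such pairs for each $p$.
\item \emph{$q$ is above $p$.} Fix $q$, and let $p^*$ be the rightmost such $p$.
The new list of $p^*$ contains $q$. It therefore contains every such $p$, since
$p_x\le p^*_x$ and $p$ is below $q$. So there are at most $B-1$ such pairs for
each $q$.
\end{itemize}
Thus the pool holds at most $2Bm$ lists, each of at most $B$ names.

Every point is activated and deactivated at most once. Hence the tree and the
pointer array undergo $O(m\log\log n+Bm)=O(Bm)$ memory writes in total, counting
the initialization of all their cells at time $0$. For every cell $u$ and every
time $t$ at which $u$ is written, we record the key $(u,t)$ and the content of
$u$ at the end of step $t$. We sort this \emph{journal} lexicographically by key
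and equip it with the index of Lemma~\ref{lemma:rank}. Only the pool and the
indexed journal are kept. Every name and every journal entry has $O(\log(Bm))$
bits, which gives the space bound.

{\bf Query Time.}
The content of a cell $u$ at time $c$ is stored in the journal with the largest
key not exceeding $(u,c)$, so it can be read in $O(\log\log n)$ time. With
$O(\log\log n)$ such reads we search for the predecessor of $a$ in the tree as
it was at time $c$, and fetch the pointer to $L(a,c)$. The scan then takes
constant time per point.

{\bf Construction Time.}
Each arrival and each written list costs $O(B)$ time, which sums to
$O(B^2m)=O(Bm\log n)$. Sorting the journal also takes $O(Bm\log n)$ time.
\end{proof}

\begin{lemma}\label{lemma:grid}
For a set $S$ of $N=2^{\lambda}\le n$ points we can build, in
$O(N\log^{2+\eps}n)$ time, a structure of $O(N\log^{\eps}n)$ words that answers
capped $(2,2,1)$-sided queries in $O(B)$ time.
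\end{lemma}
\begin{proof}
We may assume that $\lambda\ge1$ and, by symmetry, that the $z$-range of a query
is $(-\infty,c]$. Put $\delta=\eps/3$ and $\alpha=2^{-1/(1+\delta)}$, so that
$1/2<\alpha<1$ and $2\alpha=\alpha^{-\delta}$. Let $D=O(\log\log n)$ be the
least integer $r\ge0$ with $\alpha^r\lambda\le1$, and let
$\ell_r=\lceil\alpha^r\lambda\rceil$. For $0\le r\le D$ we have
$\alpha^r\lambda>1/2$, and hence
\begin{equation}\label{eq:level}
2^r\ell_r\;\le\;2(2\alpha)^r\lambda\;=\;2\alpha^{-\delta r}\lambda
\;\le\;2(2\lambda)^{\delta}\lambda\;=\;O(\log^{1+\delta}n).
\end{equation}

The structure is a tree of depth $D$. A node $v$ of depth $r$ represents a set
$S(v)$ of $m=2^{\ell_r}$ points. The root represents $S$, and a leaf represents
two points. If $r<D$, let $g=2^{\ell_r-\ell_{r+1}}$. We partition the whole
$x$-axis into intervals $X_1,\ldots,X_g$, each containing the $x$-coordinates of
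$m/g$ points of $S(v)$, and likewise the $y$-axis into $Y_1,\ldots,Y_g$. The
node $v$ has $2g$ children: \emph{column} $i$ represents the points of $S(v)$
with $x\in X_i$, and \emph{row} $j$ those with $y\in Y_j$. (The case $g=1$ is
allowed.) Every point goes to two children, so the sets of depth $r$ have total
size $2^rN$.

Let $h=\lceil\delta\log\log n\rceil$. The node $v$ stores the following.
\begin{enumerate}
\item[(a)] The root stores the coordinates of its points. Any other node stores
a table of \emph{links}, which translates names in $S(v)$ into names in the
ancestor of depth $\max(0,r-h)$. Every node also stores its names in $y$-order
and in $z$-order, and the indexes of Lemma~\ref{lemma:rank} for its three sets
of coordinates.
\item[(b)] The structure of Lemma~\ref{lemma:domin} for $S(v)$.
\item[(c)] If $v$ is not a leaf, a table with one list for each pair of
canonical intervals $E,F$ of $[g]$. Among the points of $S(v)$ with
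$x\in\bigcup_{i\in E}X_i$ and $y\in\bigcup_{j\in F}Y_j$, the list names the $B$
points with smallest $z$-coordinates (all of them, if there are fewer), sorted
by $z$.
\end{enumerate}
A query reaches a node from the root and remembers the path. It can then decode
a name by following $\lceil r/h\rceil=O(1)$ links. So it can read any entry of
the three sorted coordinate sequences in constant time, and
Lemma~\ref{lemma:rank} applies. Thus (a) provides access to $S(v)$.

{\bf Query Time.}
Let each of $I$ and $J$ be a segment or a half-line. For a finite endpoint $e$
of $I$, let $I_e$ be the half-line that contains $I$ and is bounded at $e$ on
the same side as $I$; define $J_e$ similarly. The procedure $\search(v,I,J)$
looks for points of $S(v)$ in $I\times J\times(-\infty,c]$. It applies the first
rule that fits.
\begin{enumerate}
\item If $v$ is a leaf, test its two points.
\item If $I$ and $J$ are both half-lines, ask a capped query to (b).
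\item If $I$ is a segment inside one $X_i$, search column $i$ with the same
$I,J$.
\item If $J$ is a segment inside one $Y_j$, search row $j$ with the same $I,J$.
\item Otherwise split the query as follows.
\begin{itemize}
\item For each finite endpoint $e$ of $I$, say $e\in X_i$, search column $i$
with $I_e,J$. Let $I'$ be what remains of $I$ when these one or two intervals
$X_i$ are removed. Return if $I'$ is empty.
\item For each finite endpoint $e$ of $J$, say $e\in Y_j$, search row $j$ with
$I',J_e$. Let $J'$ be what remains of $J$ when these intervals $Y_j$ are
removed.
\item The rectangle $I'\times J'$ is aligned with the grid, so it is a disjoint
union of at most four rectangles of the table (c). Scan each of their lists
until it ends or a point has $z>c$.
\end{itemize}
\end{enumerate}
We start at the root and abort as soon as $B$ points have been found.

In rule 5 no $X_i$ contains two endpoints of $I$, so $I_e\cap X_i=I\cap X_i$,
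and the same holds for $J$. Hence the rules partition the points in the query
range into pieces, each handled by a leaf, by (b), or by one list of (c). Each
piece yields all of its points or $B$ of them. So we find either $B$ distinct
points or all points in the range, as required.

Define the \emph{degree} of a call as the number of segments among $I$ and $J$.
Rules 3 and 4 make one call of the same degree. In rule 5, a non-empty $I'$ is a
segment exactly when $I$ is. Hence in this rule a call of degree 2 makes at most
four calls, all of degree 1, and a call of degree 1 makes at most one call of
degree 1 and two of degree 0. A call of degree 0 makes no calls. So there are at
most four calls of positive degree at each depth, and $O(\log\log n)$ calls in
total.

The intervals $X_i$ and $Y_j$ that contain the endpoints are found by rank
computations (we let each interval but the last end at the largest coordinate
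of a point in it). Thus a call takes $O((\log\log n)^2)$ time plus constant time
per point found. The total is $O((\log\log n)^3+B)=O(B)$.

{\bf Space Usage.}
Consider a node of depth $r$. Since $1/\alpha<2$, a link has
$\ell_{\max(0,r-h)}\le2^h\ell_r=O(\ell_r\log^{\delta}n)$ bits. If $r<D$, then
$\ell_{r+1}\ge\alpha(\ell_r-1)$, so $g\le2m^{1-\alpha}$. As $1-\alpha<1/2$, the
table (c) has $O((g\log2g)^2)=O(m)$ lists. Therefore everything except the links
and the coordinates at the root takes $O(B^2m\log(Bm))$ bits. Because
$B^2\log B=O(\log^{\delta}n)$, the node takes $O(m\ell_r\log^{\delta}n)$ bits,
links included. By~(\ref{eq:level}), all nodes together take
$$\sum_{r=0}^{D}O(2^rN\ell_r\log^{\delta}n)
=O(N\log^{1+2\delta}n\,\log\log n)$$
bits, which is $O(N\log^{\eps}n)$ words. The coordinates at the root add $O(N)$
words.

No pointers between nodes are needed. All nodes of one depth get records with
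the same worst-case layout, packed into one array, and the children of the
$i$-th node occupy positions $2g(i-1)+1,\ldots,2gi$ of the next array. The
layout is described by $O(1)$ words per depth.

{\bf Construction Time.}
Part (a) is built by sorting and binary search in $O(m\log n)$ time, and part
(b) in $O(Bm\log n)$ time. In (c), the lists of single cells are filled in one
pass over the points in $z$-order. A canonical interval with more than one
element is the union of a shorter canonical interval and a singleton. So every
other list is obtained in $O(B)$ time by merging the lists of two smaller
rectangles. A node thus costs $O(Bm\log n)$ time. By~(\ref{eq:level}) the sets
of all nodes have total size less than $2^{D+1}N=O(N\log^{1+\delta}n)$, so the
total time is $O(BN\log^{2+\delta}n)=O(N\log^{2+\eps}n)$.
\end{proof}

\begin{theorem}\label{theor:main}
Any set $P$ of $n$ points in $[U]^3$ can be stored in $O(n\log^{1+\eps}n)$
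words, so that the $k$ points in an axis-parallel query box are reported in
$O(\log\log U+(\log\log n)^3+k)$ worst-case time. The data structure is built
deterministically in $O(n\log^{3+\eps}n)$ time.
\end{theorem}
\begin{proof}
Suppose first that the assumptions of Section~\ref{sec:prelim} hold. For every
dyadic interval $Z$ of $[n]$, exactly $|Z|$ points have $z\in Z$. We store them
in the structure of Lemma~\ref{lemma:grid}, for both directions of the $z$-axis.
These sets have total size $n(1+\log n)$, which gives the bounds on space and
construction time.

The $z$-range of a box, intersected with $[n]$, splits into at most two
canonical intervals. Each is a prefix or a suffix of some $Z$, so on the points
with $z\in Z$ it can be replaced by a half-line. We ask the resulting capped
$(2,2,1)$-sided queries and discard any points beyond the first $B$. This
answers a capped query for an arbitrary box in $O(B)$ time. By
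Lemma~\ref{lemma:split}, reporting takes $O((\log\log n)^3+k)$ time.

A general input is reduced to rank space in the usual way~\cite{GBT84}. On each
axis we sort the points, breaking ties arbitrarily, and replace coordinates by
positions in this order. We add dummy points $(i,i,i)$, $i=n+1,n+2,\ldots$,
until the number of points is a power of two and at least $16$. On each axis, a
query interval corresponds to a possibly empty interval of positions that avoids
the dummy points. We find it in $O(\log\log U)$ time by applying (F2) to the
distinct coordinate values, each stored with its first and last position. An
array indexed by $x$-position converts a reported point back in constant time.
All this needs $O(n)$ words and $O(n\log n)$ preprocessing time.
\end{proof}

Karpinski and Nekrich~\cite{KN08} derive data structures for $d>3$ dimensions
and for insertions from their main theorem, by range trees and by the
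logarithmic method. Those reductions use only the stated bounds, so they apply
to Theorem~\ref{theor:main} unchanged.

\end{document}
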